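\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Undirected graph exploration with identical pebbles\\ and smaller traps for multiple agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Disser, Hackfeld and Klimm proved that an agent with constant memory needs $\Theta(\log\log n)$ distinguishable pebbles to explore all anonymous undirected graphs on $n$ vertices. We strengthen both halves of this theorem.

For the upper bound, we show that the pebbles need no names. One fixed finite automaton explores every connected graph with $O(\log\log n)$ \emph{identical} pebbles, and halts at its starting vertex after polynomial time. All it observes is whether its current vertex holds a pebble. For the lower bound, we construct for each $n$ one cubic graph whose exploration by agents with $b$ bits of memory requires $\log_2\log_2 n-\log_2(b+\log^*n)-O(1)$ agents or pebbles. This raises the coefficient of $\log_2\log_2 n$ from $1/5$ to $1$. For all $b$ between a constant and a constant fraction of $\log n$, the optimal number of pebbles is $\Theta(\log((\log n)/b))$, whether or not they can be told apart.
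\end{abstract}

\section{Introduction}

An agent is placed in an unknown graph and has to visit every vertex. The vertices carry no names, and the edges are numbered only locally. This problem is a basic test of what can be computed with little memory. For an agent that cannot mark vertices, the answer is $\Theta(\log n)$ bits on graphs with $n$ vertices: the upper bound follows from the work of Reingold~\cite{Rei}, and the lower bound is due to Fraigniaud et al.~\cite{FIPPP}.

Pebbles, which the agent can drop and collect again, change the picture. Disser, Hackfeld and Klimm~\cite{DHK} showed that $O(\log\log n)$ pebbles reduce the memory requirement to a constant. They also showed that $\Omega(\log\log n)$ pebbles, or cooperating agents, are necessary even with $(\log n)^{1-\varepsilon}$ bits of memory.

Their algorithm depends on each pebble having its own name. The names tell the $\Theta(\log\log n)$ levels of a recursion which pebbles are theirs. The agent also reads the names of all pebbles it carries in a single step, and uses this set as a register of $\Theta(\log\log n)$ bits. Thus the number of states is constant, but the input alphabet and the transition table grow with $n$; see~\cite[Remark~1]{DHK}. It is natural to ask whether the bound survives without names, for an agent that is a single finite object. We prove that it does.

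\subsection{Our results}

All logarithms are binary. Numbered statements of~\cite{DHK} are cited from the arXiv version.

\subsubsection{Results for exploration with pebbles}

We construct one finite automaton that explores every connected graph, of any size and degree, with $O(\log\log n)$ identical pebbles (Theorem~\ref{thm:main}). It sees neither degrees nor port numbers nor the number of pebbles it carries. It runs in polynomial time and halts at its starting vertex with all pebbles collected. No vertex ever holds more than a constant number of pebbles. If we allow $O(\log\log n)$ bits of memory, then no vertex ever holds two (Theorem~\ref{thm:driver}). With $b$ bits of memory, $O(\log(2+(\log n)/b))$ identical pebbles suffice (Corollary~\ref{cor:bits}).

\subsubsection{Results for multi-agent exploration}

A \emph{trap} for a team of agents is a graph that the team fails to explore. For $k$ agents with $s$ states each, the smallest known traps had $O(s^{2^{5k}})$ vertices and were tailored to the team~\cite[Theorem~23]{DHK}. This gives $k\ge\frac15\log((\log n)/\log s)-O(1)$. The intermediate bound~\cite[Theorem~22]{DHK} yields $\frac14-o(1)$ in place of $\frac15$.

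We give a cubic graph with $2^{O(2^k(\log s+\log^*k))}$ vertices that traps all such teams at once, from every starting vertex. More precisely, exploring all graphs with at most $n$ vertices requires
\[
k\ \ge\ \log\log n-\log(b+\log^*n+2)-4
\]
agents with $b$ bits each, and at least $k-1$ pebbles for the same value of $k$ (Theorem~\ref{thm:lower}). For $b=(\log n)^{o(1)}$ this is $(1-o(1))\log\log n$.

Together, the bounds show that identical pebbles, distinguishable pebbles and cooperating agents all obey the tradeoff $\Theta(\log((\log n)/b))$ (Corollary~\ref{cor:tradeoff}). For the last two resources this order of growth is not stated in~\cite{DHK}, but it can be extracted from the proofs there. What is new is the upper bound for identical pebbles and the coefficient in the lower bound. The coefficient in our upper bound is large, and we do not determine the optimal one. We also leave open whether a finite automaton can achieve $O(\log\log n)$ with at most one pebble per vertex.

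\subsection{Related work}

Rollik~\cite{Rol} proved that every finite team of finite automata has a trap. His traps, and the smaller ones of Fraigniaud et al.~\cite{FIRT}, have a size given by a tower of height linear in $k$. The bounds of~\cite{DHK} are the best previous ones that we know, and recent work still cites them as such~\cite{HITS}. In directed graphs, $O(\log\log n)$ indistinguishable pebbles suffice for exploration in polynomial time, but with polynomial memory~\cite{BFRSV,FI}.

If every vertex offers a constant number of writable bits, a finite automaton can explore all graphs, as shown by Cohen et al.~\cite{CFIKP}. Izumi et al.~\cite{IKKKM} showed that it can even simulate a Turing tape of linear length. These algorithms write on $\Theta(n)$ vertices. Our Theorem~\ref{thm:main} implies that $O(\log\log n)$ non-blank vertices at a time are enough for exploration.

Cook and Rackoff~\cite{CR} proved lower bounds for jumping automata by using Cayley graphs of groups with small exponent. Sch\"opp~\cite{Sch} extended their argument to general group actions. The resulting bounds on the number of visited vertices are doubly exponential in the number of pebbles. Our lower bound uses their method. Its contribution is a count for teams of agents in which the inner exponential has base $2$.

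\subsection{Techniques and outline of the paper}

In \S\,\ref{sec:model} we define the models and show that a tape with $m$ cells can be replaced by $O(m)$ identical pebbles. This is a variant of the simulation of Izumi et al.~\cite{IKKKM}, from which we take the use of a search order as a tape and of induced paths for navigation. We give a proof because we must bound the number of marked vertices.

In \S\,\ref{sec:upper} we follow the plan of~\cite{DHK}: a constant number of pebbles, placed along a walk, double the available memory, and this is repeated $O(\log\log n)$ times. The new difficulty is that each level works among the pebbles of all higher levels, which look exactly like its own. We overcome it in two steps. First, we test whether two walks end at the same vertex by toggling a pebble at one end and watching the other end. As in catalytic computation~\cite{BCKLS}, this works whatever is already stored there. Second, we cut the walk into more blocks than there are pebbles, and place each data pebble in a block that is empty. The short block number then serves as the name of the pebble, while its position in the block encodes a much longer string.

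In \S\,\ref{sec:lower} we count the relative positions that a group of agents can assume after its members have met. One more agent essentially squares this number. In a Cayley graph of small exponent, the number of visited vertices is not much larger.

\section{Terminology and model}\label{sec:model}

\subsection{The graph}

Graphs are finite, simple and connected, with $n\ge2$ vertices. The edges at a vertex $v$ of degree $d_v$ have the \emph{port numbers} $0,\dots,d_v-1$. A \emph{dart} is a pair $(v,i)$ of a vertex and one of its ports. We use three \emph{moves}. The moves $\rho$ and $\rho^{-1}$ take $(v,i)$ to $(v,i\pm1\bmod d_v)$, and $\sigma$ takes it to the dart at the other end of the same edge. Each move permutes the darts, and its inverse is again a move.

In upper bounds, $\log\log n$ stands for $\max\{1,\log\log n\}$. We write $\log^*n$ for the least height of a tower of twos that is at least $n$.

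\subsection{The agents}

\subsubsection{Distinguishable pebbles and teams}

Our lower bounds hold in the models of~\cite{DHK}. An agent with $b$ bits of memory has at most $2^b$ states. In each step it observes the degree of its vertex and the port of its last entry, initially $0$. It then changes its state and stays or leaves through a port, according to an arbitrary deterministic rule. An agent with \emph{distinguishable pebbles} also observes which pebbles it carries and which lie on its vertex, and can drop or collect any of them. In a \emph{team}, the agents start at a common vertex and act synchronously. Each observes the identities and states of the agents on its vertex. A graph is \emph{explored} once every vertex has been visited.

\subsubsection{Identical pebbles}

An \emph{automaton with identical pebbles} is a finite control located on a dart. In one step it can make a move, test whether its vertex holds at least one pebble, drop one pebble, or collect one. It \emph{uses $p$ pebbles} if at most $p$ lie on the graph at any time.

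Such an automaton is a special case of an agent with pebbles, up to a constant factor in states and time. Its dart consists of the vertex and the entry port $i$. The agent performs $\sigma$ by leaving through port $i$, and $\rho^{\pm1}$ by leaving through port $i\pm1$ and returning at once.

\subsubsection{Programs}

We describe algorithms in an intermediate model. A \emph{program} is a finite control located on a dart and equipped with a one-way infinite binary tape. Each vertex has one bit on each of a fixed number of \emph{tracks}. These bits are initially $0$, and a bit equal to $1$ is a \emph{mark}. The program issues \emph{instructions} from a finite list:
\begin{itemize}
\item read or write the tape cell under the head, or shift the head;
\item make one of the three moves;
\item \emph{look} at, or \emph{flip}, the bit of the current vertex on a given track.
\end{itemize}
The \emph{time} of a run is the number of instructions, its \emph{space} is the number of tape cells used, and its \emph{load} is the largest number of marks present simultaneously. A program is \emph{tapeless} if it has no tape instructions.

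\subsection{Relationship between agent models}

\begin{lemma}[{\cite[Lemma~2]{DHK}}]\label{lem:team}
If an agent with $s\ge2$ states and $p$ distinguishable pebbles explores a set of graphs, then so does a team of $p+1$ agents with at most $s$ states each.
\end{lemma}

\begin{lemma}\label{lem:piles}
A tapeless program with $t$ tracks and load $w$ can be simulated by an automaton that uses at most $2^tw$ identical pebbles and puts at most $2^t-1$ on any vertex. The number of states and the time grow by factors depending only on $t$.
\end{lemma}

\begin{proof}
Represent the bits $\epsilon_0,\dots,\epsilon_{t-1}$ of a vertex by $\sum_i\epsilon_i2^i$ pebbles. To look or flip, collect pebbles until none is left, count them in the finite control, and drop the required number.
\end{proof}

The next lemma moves the tape into the graph.

\begin{lemma}\label{lem:tape}
For every program $P$ there is a tapeless program $P'$, with more tracks, that has the following property. Suppose that $P$, started with a blank tape on an $n$-vertex graph, halts in time $\tau$ with space $1\le m\le n$ and load $w$. Then $P'$ visits all vertices that $P$ visits, has load $w+O(m)$, and halts in time $\tau n^{O(1)}$ on the same dart and with the same marks as $P$.
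\end{lemma}

\begin{proof}
\emph{1. Scanning.}
From a dart $(v,i)$, a tapeless program can find the first neighbor of $v$, in cyclic order from port $i$, that passes a given test. It marks the neighbor behind port $i$ on an auxiliary track. It then inspects the neighbors in turn until the test succeeds or this mark reappears. Since the graph is simple, the mark reappears exactly after a full turn. By putting a second auxiliary mark on the neighbor found, the program can erase both marks and finish either on $(v,i)$ or on the dart leading to that neighbor. The test may itself be a scan that uses other auxiliary tracks.

\emph{2. An order of the vertices.}
Fix a dart $x$ at a vertex $r$. The following search maintains a set $Y$ of seen vertices and an induced path $\pi$ within $Y$ that starts at $r$. The last vertex of $\pi$ is its \emph{tip}. Initially $Y=\{r\}$ and $\pi=(r)$. A vertex outside $Y$ is \emph{eligible} if the tip is its only neighbor on $\pi$. If there is an eligible vertex, the first one is appended to $\pi$ and added to $Y$. Here ``first'' refers to the cyclic order at the tip, starting from the dart toward its predecessor, or from $x$ if the tip is $r$. If there is none, the tip is removed from $\pi$. Each vertex is appended at most once, so $\pi$ is empty after at most $2n$ steps.

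At that point $Y$ contains every vertex. Otherwise some $u\notin Y$ has a neighbor in $Y$. Among these neighbors let $v$ be the one removed last. When $v$ was removed, all other vertices of $\pi$ were still to be removed, so none of them is adjacent to $u$. Hence $u$ was eligible, a contradiction. Let $z_0(x),\dots,z_{n-1}(x)$ be the vertices in the order in which they are seen.

\emph{3. Cursors.}
A \emph{cursor at $x$} stores a state of this search on five tracks of its own. They mark $Y$, $\pi$, the tip, $r$, and the neighbor to which $x$ leads. Because $\pi$ is induced, the program can walk along it in either direction: at an inner vertex, it continues to the only other neighbor on $\pi$. At $r$ it recovers $x$ from the fifth track. Eligibility is tested by a scan. Thus the program can advance the tip from $z_i(x)$ to $z_{i+1}(x)$, operate on the tip, and return to $x$, all in polynomial time. A cursor with tip $z_i(x)$ has $O(i+1)$ marks.

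To erase a cursor, shorten $\pi$ to $(r)$ and run the same search in the connected subgraph induced by $Y$. This time a vertex counts as unseen if it still has its $Y$-mark, and seeing it deletes that mark. By Step~2, all $Y$-marks disappear. The remaining marks are at $r$ and one neighbor, and the program erases them and finishes on $x$.

\emph{4. The tape.}
Suppose that $P$ is on the dart $x$ and has used the cells $0,\dots,\ell$. For $i\le\ell$, three tracks at $z_i(x)$ record the content of cell $i$, whether the head is there, and whether $i=\ell$. The control and the tracks of $P$ are kept as they are.

For a tape instruction, $P'$ advances a cursor at $x$ to the head, with a second cursor trailing by one position. This gives access to the cell under the head and to its left neighbor. One more advance gives the right neighbor, which exists whenever it is needed because $m\le n$. Then both cursors are erased.

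For a move from $x$ to $x'$, the program $P'$ opens one cursor at $x$ and one at $x'$. It can switch between these darts by the move and its inverse. It advances the cursors alternately and transfers the three bits from $z_i(x)$ to three spare tracks at $z_i(x')$, for $i=0,\dots,\ell$. It then erases the cursors, and the two triples of tracks exchange roles. When $P$ halts, a similar pass erases the tape. At all times there are $O(m)$ additional marks.
\end{proof}

\section{Exploration algorithms}\label{sec:upper}

All programs constructed in this section have \emph{one} track until we apply Lemma~\ref{lem:tape}. We need the following consequence of Reingold's theorem~\cite{Rei}, which is phrased in terms of the exploration sequences of Kouck\'y~\cite{Kou}.

\begin{lemma}[{\cite[Lemma~5]{DHK}}]\label{lem:walk}
There is an algorithm that, given $h\ge1$, outputs in space $O(h)$ a sequence $W_h$ of $2^{O(h)}$ moves with the following property. From any dart of any $n$-vertex graph, $W_h$ visits at least $\min\{n,2^h\}$ distinct vertices.
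\end{lemma}

The proof in~\cite{DHK} describes one algorithm with a parameter $z$, and we take $z=2^h$. It outputs offsets $o\in\{-1,0,1\}$, which we read as $\rho^o$ followed by $\sigma$. Any starting port is allowed, since offsets are unaffected by a cyclic shift of the port numbers at a vertex.

For fixed $h$, let $y_0(x),y_1(x),\dots$ be the distinct vertices visited by $W_h$ from the dart $x$, in order of first visit. In particular, $y_0(x)$ is the vertex of $x$. We first show that a program can use this list as an array, whatever marks are present.

\begin{lemma}\label{lem:array}
Let a program be on a dart $x$, and let $x'$ be $x$ or the image of $x$ under a given move. Given $h$ and $i,i'<2^h$, the program can
\begin{enumerate}
\item[(a)] decide whether $y_i(x')$ exists,
\item[(b)] look at or flip the bit of $y_i(x')$, if it exists,
\item[(c)] decide whether $y_i(x)=y_{i'}(x')$, if both exist.
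\end{enumerate}
Each operation takes space $O(h)$ and time $2^{O(h)}$, and ends on $x$. It needs at most one additional mark at a time and, apart from a flip requested in (b), restores all marks.
\end{lemma}

\begin{proof}
An \emph{address} is a pair $(x'',t)$ with $x''\in\{x,x'\}$ and $0\le t\le|W_h|$. It denotes the vertex reached from $x''$ by the first $t$ moves of $W_h$, and it occupies $O(h)$ bits. Any single move of $W_h$ can be recomputed in space $O(h)$. So the program can walk to an address, look or flip, and return to $x$ by making the inverse moves in reverse order.

To compare two addresses, look at the first, flip at the second, look at the first again, and flip at the second again. The two looks differ if and only if the addresses denote the same vertex. The second flip undoes the first.

Call $(x'',t)$ \emph{new} if its vertex differs from that of $(x'',t')$ for every $t'<t$. Then $y_i(x'')$ is the vertex of the $(i+1)$st new address, which two nested loops find if it exists. All three operations follow.
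\end{proof}

Let $T$ be the program that, given $h$, applies (a) with $x'=x$ and $i=2^h-1$. It decides whether $n\ge2^h$. If the answer is no, then it has followed all of $W_h$ and has therefore explored the graph.

We now double the memory. A \emph{client} is any process that issues the instructions of a one-track program, one at a time, and finally issues \emph{stop}. Its space, load, dart and marks are those it would have if it ran alone, starting with a blank tape on an unmarked graph. A \emph{server} is a program that receives these instructions in its finite control and answers them by issuing instructions of its own.

\begin{theorem}\label{thm:double}
There are a one-track server $S$ and an integer $K$ with the following property. Let $c\ge K$, $\beta\ge1$ and $w\ge 0$ be integers with
\[
w+c\le2^\beta\qquad\text{and}\qquad n\ge2^{4c\beta}.
\]
Start $S$ on an unmarked $n$-vertex graph with $(c,\beta)$ on its tape. For every client with space at most $2c^2\beta$ and load at most $w$, the following hold.
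\begin{enumerate}
\item $S$ answers each instruction correctly and is then on the client's dart. After \emph{stop}, only the client's marks remain.
\item $S$ has space at most $c^2\beta$ and load at most $w+c+1$.
\item $S$ takes time $2^{O(c\beta)}$ for its initialization and for each instruction.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $a=2c\beta$ and $h=4c\beta$. For a dart $x$ and $0\le\alpha<2^\beta$, define the \emph{block}
\[
B(x,\alpha)=\{\,y_{1+\alpha2^a+o}(x):0\le o<2^a\,\},
\]
and call $o$ the \emph{offset} of the corresponding vertex. These vertices exist because $2^{a+\beta}<2^h\le n$. For fixed $x$, the blocks are pairwise disjoint and do not contain the vertex of $x$. The server accesses them through Lemma~\ref{lem:array}.

\emph{1. The encoding.}
Divide the client's tape into $c$ segments of $a$ bits. Let $x$ be the client's dart and $M$ its set of marked vertices. The server stores the client's head position and block numbers $\alpha_1,\dots,\alpha_c$. Between instructions it maintains the following invariant.
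\begin{quote}
The set of marked vertices is a disjoint union of $M$ and $c$ distinct vertices $u_1,\dots,u_c$. The vertex $u_j$ is the only marked vertex of $B(x,\alpha_j)$, and its offset, written in binary, is segment $j$.
\end{quote}
Initially $M$ is empty, and $S$ sets $\alpha_j=j-1$ and marks offset $0$ in each of these blocks.

\emph{2. Instructions other than moves.}
The current vertex lies in no block, so it is none of the $u_j$. Hence $S$ can execute the client's looks and flips directly, and the invariant is preserved. A shift of the head changes only the stored head position. To read from segment $j$, the server searches $B(x,\alpha_j)$ for its mark and extracts the required bit of the offset. To write, it unmarks $u_j$ and marks the vertex of the same block with the modified offset. On \emph{stop} it unmarks all $u_j$.

\emph{3. Moves.}
Suppose that the client moves from $x$ to $x'$. The blocks of $x'$ may overlap those of $x$ in any way. For $j=1,\dots,c$, the server performs the following round.
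\begin{enumerate}
\item[(i)] Find the marked vertex of $B(x,\alpha_j)$ that lies in none of $B(x',\alpha'_1),\dots,B(x',\alpha'_{j-1})$. Remember its offset $o$ and unmark it.
\item[(ii)] Find a number $\alpha'_j$ such that $B(x',\alpha'_j)$ has no marked vertex.
\item[(iii)] Mark the vertex $u'_j$ with offset $o$ in $B(x',\alpha'_j)$.
\end{enumerate}
The membership tests in (i) use Lemma~\ref{lem:array}(c).

We claim that before round $j$ the set of marked vertices is the disjoint union of $M$, $\{u'_1,\dots,u'_{j-1}\}$ and $\{u_j,\dots,u_c\}$, and that $u'_i$ is the only marked vertex of $B(x',\alpha'_i)$ for all $i<j$. For $j=1$ this follows from the invariant.

Assume the claim for $j$. The marked vertices of $B(x,\alpha_j)$ are $u_j$ and possibly some $u'_i$ with $i<j$. Each such $u'_i$ lies in $B(x',\alpha'_i)$. The vertex $u_j$ lies in none of these blocks, since it is marked and differs from all $u'_i$. So (i) finds exactly $u_j$. After (i), at most $w+c-1<2^\beta$ vertices are marked. As the $2^\beta$ blocks of $x'$ are disjoint, (ii) succeeds. The chosen block was empty, so it differs from those chosen earlier, and $u'_j$ was unmarked. This proves the claim for $j+1$.

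After round $c$, the server makes the move and replaces each $\alpha_j$ by $\alpha'_j$. The invariant now holds for $x'$.

\emph{4. Resources.}
There are at most $w+c$ marks between calls of Lemma~\ref{lem:array}, and at most one more during a call. The tape holds $c$, $\beta$, the client's head position, two lists of block numbers with $c\beta$ bits each, a constant number of counters with $O(h)$ bits, and the workspace of Lemma~\ref{lem:array}. The number $c$ is part of the input and not of the finite control. Hence the space is at most $Kc\beta$ for an absolute constant $K$, and this is at most $c^2\beta$. Each instruction requires $2^{O(h)}$ calls of Lemma~\ref{lem:array}, which gives the time bound.
\end{proof}

The server issues the same kinds of instructions that it answers, on the same single track. It can therefore be the client of another copy of itself.

\begin{theorem}\label{thm:driver}
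There are a one-track program $D$ and a constant $c$ with the following property. Given an integer $q\ge c$, the program $D$ explores every graph and halts on its starting dart, leaving no marks. On an $n$-vertex graph it has load $O(\Lambda)$, space $O(q+\Lambda)$ and time $(2^qn)^{O(1)}$, where $\Lambda=\log(2+(\log n)/q)$.
\end{theorem}

\begin{proof}
Enlarge the constant $K$ of Theorem~\ref{thm:double} so that $T$ has space at most $Kh$ on input $h$, and put $c=8K$. The program works in phases $L=0,1,2,\dots$. In phase $L$ it obtains the answer of $T$ on input
\[
h_L=8c\,2^L(q+L).
\]
If $n<2^{h_L}$, the graph has been explored and $D$ halts. In particular, a phase $L\ge1$ is entered only if $h_{L-1}\le\log n$.

In phase $0$, the program $T$ is run directly. In a phase $L\ge1$, we use copies $S_1,\dots,S_L$ of the server, where $S_j$ has the parameters $c$ and
\[
\beta_j=2^{j-1}(q+L).
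\]
The client of $S_L$ is $T$, and the client of $S_j$ is $S_{j+1}$ for $j<L$. Only the instructions of $S_1$ are executed on the actual graph, and on a part of the actual tape.

The program $D$ stores $q$, $L$, the control states of $T$ and of all servers, the index of the active one, and the tape and head position of $S_1$. It starts $S_1,\dots,S_L,T$ in this order. Before starting one of them, it writes the input on its tape by issuing instructions to the server below. We count these instructions as part of that server's client. When $T$ has answered, $D$ stops $S_L,\dots,S_1$ in this order.

We verify the hypotheses of Theorem~\ref{thm:double} for $j=L,L-1,\dots,1$. The program $T$ has load at most $1$ and space at most $Kh_L=2c^2\beta_L$. By induction, the client of $S_j$ for $j<L$ has space at most $c^2\beta_{j+1}=2c^2\beta_j$. Its load is at most $w_j=1+(L-j)(c+1)$. For all $j\le L$ we have
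\[
w_j+c\le L(c+1)\le2^{L+q}\le2^{\beta_j}
\]
and
\[
4c\beta_j\le2c\,2^L(q+L)\le4c\,2^L(q+L-1)=h_{L-1}\le\log n .
\]
So every server works correctly. Consequently, $D$ obtains the right answer, visits all vertices that $T$ visits, and ends the phase on its starting dart without marks.

Phase $L$ has load at most $1+L(c+1)$. Its space is $O(c^2\beta_1+L)=O(q+L)$, and the same bound holds for phase $0$. The slowdowns of the servers multiply, so its time is
\[
2^{O(h_L)}\prod_{j=1}^L2^{O(c\beta_j)}=2^{O(h_L)}.
\]
Let $\ell$ be the last phase. If $\ell=0$, the time is $2^{O(q)}$. Otherwise $2^\ell q\le h_{\ell-1}\le\log n$. This gives $\ell\le\Lambda$ and $h_\ell\le4h_{\ell-1}\le4\log n$, and all three bounds follow.
\end{proof}

With $q=c$, this is an algorithm with $O(\log\log n)$ bits of memory and $O(\log\log n)$ identical pebbles, no two of which ever share a vertex. Removing its tape gives our main result.

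\begin{theorem}\label{thm:main}
There is a finite automaton with identical pebbles that explores every connected graph from every starting dart. On an $n$-vertex graph it uses $O(\log\log n)$ pebbles, at most a constant number of them on any one vertex. It halts after $n^{O(1)}$ steps at its starting vertex, having collected all pebbles.
\end{theorem}

\begin{proof}
Let $P$ be the program that writes $q=c$ on its tape and runs $D$. Its space and load are $O(\log\log n)$. Choose a constant $h^*$ such that its space is at most $n$ whenever $n\ge2^{h^*}$.

Consider the following tapeless program. It first runs $T$ on input $h^*$, keeping the constant amount of tape in its finite control. If $n<2^{h^*}$, the graph has been explored and the program halts. Otherwise it runs the program $P'$ of Lemma~\ref{lem:tape}. It has a fixed number of tracks, load $O(\log\log n)$ and polynomial time, and it halts on its starting dart without marks. Now apply Lemma~\ref{lem:piles}.
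\end{proof}

\begin{corollary}\label{cor:bits}
There is a constant $b_0$ such that, for $b_0\le b\le\log n$, an automaton with at most $2^b$ states explores all graphs with at most $n$ vertices in time $n^{O(1)}$ using $O(\log(2+(\log n)/b))$ identical pebbles.
\end{corollary}

\begin{proof}
Put $\lambda=\log(2+(\log n)/b)$ and $q=\lceil\delta b\rceil$ for a constant $0<\delta<1$. By Theorem~\ref{thm:driver}, the space of $D$ on these graphs is at most $K_1(\delta b+1+\lambda+\log(1/\delta))$ for an absolute constant $K_1\ge1$. Fix $\delta=1/(8K_1)$. The load of $D$ is then $O(\lambda)$.

If $\lambda\le\delta b$ and $b_0$ is large enough, then $q\ge c$ and the space is at most $b/2$. We put the tape into the finite control and apply Lemma~\ref{lem:piles} with $t=1$. This gives $O(b2^{b/2})$ states, which is less than $2^b$ with room for any constant factor. If $\lambda>\delta b$, then $\log\log n\le\lambda+\log b=O(\lambda)$, and we use Theorem~\ref{thm:main}.
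\end{proof}

\section{Lower bound for collaborating agents}\label{sec:lower}

Let $\Gamma$ be a finite group generated by three distinct involutions $g_0,g_1,g_2$. Its \emph{Cayley graph} has vertex set $\Gamma$, and port $i$ leads from $\gamma$ to $\gamma g_i$. This graph is simple, connected and cubic. Left multiplications, which we call \emph{translations}, preserve all port numbers. Let $e\ge2$ be such that $\gamma^e=1$ for all $\gamma\in\Gamma$.

Fix a team of $k$ agents with at most $s$ states each. We may assume that their transition functions are total, and that an agent that has halted stays where it is. For a nonempty set $I$ of agents, an \emph{$I$-configuration} specifies the vertex, state and entry port of each agent in $I$. Let $F_I$ map an $I$-configuration to its successor when no other agents are present. This map commutes with translations. A \emph{run} is a sequence $\kappa_0,\dots,\kappa_t$ with $\kappa_{r+1}=F_I(\kappa_r)$ and arbitrary $\kappa_0$. Its \emph{meeting graph} has vertex set $I$, and two agents are adjacent if they share a vertex in some configuration of the run.

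\begin{definition}
The \emph{shape} of a configuration is its class under translations. A shape is \emph{linked} if it is the shape of the last configuration of a run with connected meeting graph. It is \emph{fresh} if the run can be chosen so that no proper prefix has a connected meeting graph. Let $N_I$ be the number of linked shapes of $I$-configurations.
\end{definition}

We use two immediate facts. First, the successor of a configuration with linked shape has a linked shape. Second, let $J$ be a component of the meeting graph of $\kappa_0,\dots,\kappa_t$. The agents of $J$ see no other agent in these configurations. Hence the restrictions of $\kappa_0,\dots,\kappa_t,F_I(\kappa_t)$ to $J$ form a run of $J$, and the last two of them have linked shapes.

\begin{lemma}\label{lem:orbit}
If an $I$-configuration $\kappa$ has a linked shape, then its orbit $\{F_I^t(\kappa):t\ge0\}$ has at most $eN_I$ elements.
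\end{lemma}

\begin{proof}
All shapes in the orbit are linked. So there are $0\le t<t'\le N_I$ and $\gamma\in\Gamma$ with $F_I^{t'}(\kappa)=\gamma F_I^t(\kappa)$. Then $F_I^{t+e(t'-t)}(\kappa)=\gamma^eF_I^t(\kappa)=F_I^t(\kappa)$, and the orbit has at most $t+e(t'-t)\le eN_I$ elements.
\end{proof}

\begin{lemma}\label{lem:square}
Let $j=|I|\ge2$, and let $\Pi$ be the maximum of $N_{J_1}\cdots N_{J_u}$ over all partitions of $I$ into $u\ge2$ nonempty parts. Then $N_I\le j^{2j+1}e^j\,\Pi^2$.
\end{lemma}

\begin{proof}
We first show that there are at most $j^{2j}\Pi$ fresh shapes. Let $\kappa_0,\dots,\kappa_t$ be a run whose meeting graph becomes connected at time $t$. Let $J_1,\dots,J_u$ be the components at time $t-1$, or the singletons if $t=0$. Then $u\ge2$, and the restriction of $\kappa_t$ to each $J_i$ has a linked shape.

Record the partition $J_1,\dots,J_u$, these $u$ shapes, and the partition of $I$ according to the vertices occupied in $\kappa_t$. The shape of a part and the vertex of one of its members determine the vertices of all its members. The meetings in $\kappa_t$ connect all parts. Hence the record determines $\kappa_t$ up to translation. A set of size $j$ has at most $j^j$ partitions, so there are at most $j^{2j}\Pi$ records.

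Next, let $\phi$ be a linked shape. By definition, some run leads from a configuration with fresh shape to one with shape $\phi$. Let $\kappa_0,\dots,\kappa_t$ be a shortest such run. Its configurations are distinct. We claim that $t\le(j-1)e^j\Pi$.

Suppose that $t\ge1$. The meeting graph of $\kappa_1,\dots,\kappa_t$ is disconnected. Otherwise its shortest connected prefix would end in a fresh shape, from which a shorter run leads to $\phi$. As $r$ goes from $1$ to $t$, the components of the meeting graph of $\kappa_1,\dots,\kappa_r$ can only merge. So $\{1,\dots,t\}$ splits into at most $j-1$ intervals on which they are constant.

Consider one such interval, with first element $r_1$ and components $J_1,\dots,J_u$. For each $r$ in the interval, the restriction of $\kappa_r$ to $J_i$ lies in the $F_{J_i}$-orbit of the restriction of $\kappa_{r_1}$. The latter has a linked shape. By Lemma~\ref{lem:orbit}, the interval has at most $\prod_i eN_{J_i}\le e^j\Pi$ elements. This proves the claim.

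The shape $\phi$ is determined by the shape of $\kappa_0$ and by $t$. There are at most $j^{2j}\Pi$ choices for the former and at most $je^j\Pi$ for the latter.
\end{proof}

\begin{theorem}\label{thm:visit}
In the Cayley graph of $\Gamma$, a team of $k$ agents with at most $s$ states each visits at most $(3se)^{12\cdot2^k}$ vertices.
\end{theorem}

\begin{proof}
Put $\theta=3se\ge6$. Define $\psi(0)=0$, $\psi(1)=1$ and $\psi(j)=2\psi(j-1)+2j^2$ for $j\ge2$. The increments of $\psi$ increase, so $\psi$ is convex and superadditive. If $j_1+\dots+j_u=j$ with $u\ge2$ positive terms, it follows that
\[
\sum_i\psi(j_i)\le\psi(j_1)+\psi(j-j_1)\le1+\psi(j-1).
\]

We show by induction on $j=|I|$ that $N_I\le\theta^{\psi(j)}$. A single agent has at most $3s$ shapes. For $j\ge2$, the inequality above gives $\Pi\le\theta^{1+\psi(j-1)}$. Moreover, $j^{2j+1}\le2^{(j-1)(2j+1)}\le\theta^{j^2}$ and $e^j\theta^2\le\theta^{j+2}\le\theta^{j^2}$. By Lemma~\ref{lem:square},
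\[
N_I\le j^{2j+1}\cdot e^j\theta^2\cdot\theta^{2\psi(j-1)}\le\theta^{2j^2+2\psi(j-1)}=\theta^{\psi(j)}.
\]
Since $\sum_{i\ge1}i^2/2^i=6$, we have $\psi(k)/2^k=\frac12+\sum_{i=2}^k2i^2/2^i\le\frac{23}2$.

The agents start at a common vertex, so the initial shape of the whole team is linked. By Lemma~\ref{lem:orbit}, the team passes through at most $e\theta^{\psi(k)}$ configurations, each of which occupies at most $k$ vertices. The theorem follows from $ke\le\theta^{2^{k-1}}$.
\end{proof}

It remains to find large groups with small $e$. We use the standard construction by iterated homology covers modulo $2$; see, e.g.,~\cite{AGS}.

\begin{lemma}\label{lem:group}
For every power of two $n\ge8$ there is a group of order $n$, generated by three distinct involutions, in which $\gamma^e=1$ for all $\gamma$, where $e=2^{\log^*n}$.
\end{lemma}

\begin{proof}
Let $\Gamma_1=\mathbb Z_2^3$ with its standard generators. Given $\Gamma_i$ with generators $g_0,g_1,g_2$, let $E$ be the edge set of its Cayley graph. Translations act on $\mathbb F_2^E$. Consider the semidirect product with multiplication $(f,\gamma)(f',\gamma')=(f+\gamma f',\gamma\gamma')$. Let $\Gamma_{i+1}$ be its subgroup generated by $\hat g_l=(\chi_l,g_l)$ for $l=0,1,2$, where $\chi_l$ is the indicator vector of the edge $\{1,g_l\}$. Since $g_l$ fixes this edge, the $\hat g_l$ are distinct involutions.

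A product $\hat g_{l_1}\cdots\hat g_{l_r}$ equals $(f,\gamma)$, where $\gamma$ is the end of the walk from $1$ along the ports $l_1,\dots,l_r$, and $f$ counts the traversals of each edge modulo $2$. Hence the kernel of the projection $\Gamma_{i+1}\to\Gamma_i$ is the cycle space of the Cayley graph. Its dimension is $|E|-|\Gamma_i|+1=|\Gamma_i|/2+1$. By induction, $\Gamma_i$ is a $2$-group in which $\gamma^{2^i}=1$ for all $\gamma$. The numbers $\nu_i=\log|\Gamma_i|-1$ satisfy $\nu_1=2$ and $\nu_{i+1}\ge2^{\nu_i}$. So the least $i$ with $|\Gamma_i|\ge n$ is at most $\log^*n$.

If $i=1$, we are done. Otherwise, recall that a normal subgroup of a finite $2$-group contains subgroups of every order dividing its own that are normal in the whole group. So the kernel of $\Gamma_i\to\Gamma_{i-1}$ contains a normal subgroup of $\Gamma_i$ of order $|\Gamma_i|/n$. The quotient has order $n$ and still maps onto $\Gamma_{i-1}$. Its three generators are therefore distinct involutions.
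\end{proof}

\begin{theorem}\label{thm:lower}
For every $n\ge8$ there is a cubic graph $H_n$ with at most $n$ vertices such that the following holds for every $b\ge1$ and every starting vertex. A team of $k$ agents with $b$ bits each can explore $H_n$ only if
\[
k\ge\log\log n-\log(b+\log^*n+2)-4 .
\]
An agent with $b$ bits and $p$ distinguishable pebbles can explore $H_n$ only if $p+1$ satisfies the same bound.
\end{theorem}

\begin{proof}
Let $H_n$ be the Cayley graph from Lemma~\ref{lem:group} of order $2^{\lfloor\log n\rfloor}$. If the team explores it, Theorem~\ref{thm:visit} gives
\[
\tfrac34\log n\le\lfloor\log n\rfloor\le12\cdot2^k\,(b+\log^*n+2).
\]
Taking logarithms proves the first statement. The second follows from Lemma~\ref{lem:team}.
\end{proof}

In particular, for $s\ge2$ and a suitable $n$ with $\log n=O(2^k(\log s+\log^*k))$, the graph $H_n$ traps every team of $k$ agents with $s$ states each. Finally, we combine the upper and lower bounds.

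\begin{corollary}\label{cor:tradeoff}
There are constants $b_0$ and $\varepsilon>0$ such that the following holds for $b_0\le b\le\varepsilon\log n$. With $b$ bits of memory per agent, the least number of identical pebbles, of distinguishable pebbles, or of cooperating agents that suffices to explore all graphs with at most $n$ vertices is, in each case,
\[
\Theta\Bigl(\log\frac{\log n}{b}\Bigr).
\]
\end{corollary}

\begin{proof}
The upper bounds follow from Corollary~\ref{cor:bits} and Lemma~\ref{lem:team}. For the lower bounds, put $R=(\log n)/b\ge1/\varepsilon$. If $b\ge\log^*n+2$, Theorem~\ref{thm:lower} shows that each of the three numbers is at least $\log R-6$. Otherwise it shows that each is at least $\log\log n-\log(2\log^*n+4)-5$. For sufficiently small $\varepsilon$, both $R$ and $n$ are large, and both expressions are at least $\frac12\log R$.
\end{proof}

\end{document}
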